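\documentclass{siamltex}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathscr V}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Invertibility of the Henderson operator and convergence of the
inverse Monte Carlo iteration at all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inverse Monte Carlo (IMC) iteration is Newton's method for recovering
a pair potential from a radial distribution function. We analyze it for
potentials of Lennard-Jones type at arbitrary activity and temperature,
phase transitions included. The derivative of the pair distribution
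function with respect to the potential has an inverse that is bounded
independently of the volume. In every box the damped IMC iteration
converges globally, and eventually quadratically. Its limit tends to the
true potential as the box grows, with an explicit error bound, and
Henderson's uniqueness theorem holds with a Lipschitz estimate.

The undamped iteration in the full space converges locally and
quadratically at every state where the forward problem is smooth and the
Ursell functions satisfy the usual decay estimates. The main tool is the
fact that every Gibbs measure of such a system contains a component of
independent noise.
\end{abstract}

\begin{AMS}
82B21, 82B80, 65J15
\end{AMS}

\section{Introduction}
\label{Sec:Intro}
The \emph{inverse Henderson problem} asks for the pair potential of a
classical fluid, given its density and its radial distribution function.
Henderson~\cite{He74} argued that there is at most one solution, and
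Frommer, Hanke, and Jansen~\cite{FHJ19} proved this in the thermodynamic
limit. The map from the potential to the radial distribution function is
called the \emph{Henderson operator}. One of the standard ways to invert
it is the \emph{inverse Monte Carlo} (IMC) iteration of Lyubartsev and
Laaksonen~\cite{LL95}. This is Newton's method, with a Jacobian that is
sampled as a covariance. It can also be read as the minimization of a
relative entropy \cite{Sh08,MKV09}.

For small activity Hanke~\cite{Ha18a,Ha18b} proved that the Henderson
operator is Fr\'echet differentiable. He computed the derivative and
pointed to its invertibility as a further question. Frommer and
Hanke~\cite{FH22} formulated the IMC iteration in the thermodynamic limit
and showed that its Jacobian is positive semidefinite in the gas phase.
They left the convergence of the iteration open. Koralov's existence
theorem~\cite{Ko07} and the well-posedness of the iterative Boltzmann
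inversion~\cite{Ha18c} are also low density results. The inversion formula
of \cite{FKT26} requires correlation functions of all orders, and the
existence theorem of Chayes and Chayes~\cite{CC84} concerns a fixed finite
volume. To our knowledge no convergence theorem for the IMC iteration has
been published. In practice the method is applied to liquids, where no
expansion is known to converge.

Here we answer both questions. The following three results hold for every
activity and temperature. They assume neither uniqueness of the Gibbs
measure nor any decay of correlations.
\begin{itemize}
\item The derivative has an inverse that is bounded uniformly in the
volume (Theorem~\ref{Thm:inverse}).
\item In every box the damped IMC iteration converges from every initial
guess, uniformly and eventually quadratically (Theorem~\ref{Thm:box}).
\item For the data of any Gibbs state its limit converges to the true
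potential as the box and the cutoff grow (Theorem~\ref{Thm:limit}). No a
priori bound on the iterates is imposed. For the Lennard-Jones potential
without cutoff the error in a box of side $L$ is $O(L^{-1/2})$. The
continuous-time iteration reaches this accuracy at an exponential rate
that does not depend on $L$.
\end{itemize}
A by-product is a Lipschitz version of Henderson's theorem
(Corollary~\ref{Cor:Lip}).

The iteration in the full space makes sense only where the Henderson
operator is differentiable. We show that smoothness and the decay
estimates expected of a fluid already force the operator to be a local
diffeomorphism, without any smallness condition
(Theorem~\ref{Thm:full}). We verify these hypotheses on the entire
activity range of \cite{Ha18b}; beyond that range they remain hypotheses.
Two further limitations should be stated. Our bounds on the number of
discrete steps depend on the box, and we do not decide which data come
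from a potential in the full space.

The volume independent estimates all come from one structural fact. A
Gibbs measure can be sampled by first drawing a configuration from another
measure and then overwriting a positive fraction of space with independent
noise. We prove this with a cluster expansion whose small parameter is the
noise level instead of the activity. The positivity argument is in the
spirit of Scott and Sokal~\cite{SS05}. Lower bounds on fluctuations of
Gibbs measures go back to Ginibre~\cite{Gi67} and, on the lattice, to
Dobrushin and Nakhapetyan~\cite{DN74}. The closest recent work is that of
Frommer and Hanke~\cite{FH26} on the (non-)hyperuniformity of second order
statistics and its role in the inverse Henderson problem. We claim no
priority for the positivity of the variance of a fixed pair statistic.
What we need is a bound that is uniform in the statistic, together with a
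nonlinear counterpart that is valid against every competing potential.

The paper is organized as follows. Section~\ref{Sec:Background} fixes the
setting, and Section~\ref{Sec:noise} constructs the noise.
Section~\ref{Sec:inverse} bounds the inverse of the derivative. The
iteration in a box is treated in Section~\ref{Sec:box}, which does not use
the two preceding sections, and its thermodynamic limit in
Section~\ref{Sec:limit}. Section~\ref{Sec:full} deals with the full space.

\section{Background}
\label{Sec:Background}
The temperature is arbitrary but fixed. We absorb it into the potential
$u$ and the chemical potential $\mu$, so that the activity is $z=e^\mu$.
Functions of $r>0$ are identified with radial functions on $\R^3$. We use
the class of potentials of \cite{Ha18b}, with the local boundedness
required in \cite{FH22}.

\begin{assumption}
\label{Ass}
The function $u:(0,\infty)\to\R$ is measurable and locally bounded. There
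are $s>0$ and positive decreasing functions $u_*,u^*$ such that
$u\ge u_*$ on $(0,s]$, $|u|\le u^*$ on $[s,\infty)$, and
\[
 \int_0^s u_*(r)r^2\dd r=\infty,\qquad \int_s^\infty u^*(r)r^2\dd r<\infty .
\]
\end{assumption}

The function $\psi(r)=u^*(\max\{r,s\})$ is bounded, decreasing, and
integrable over $\R^3$, and $u\ge-\psi$. For $\theta=(\mu,u)$, a finite
configuration $\eta$ of $N$ points, and a second configuration $\zeta$ let
\[
 H_\theta(\eta)=\sum_{\{x,y\}\subset\eta}u(x-y)-\mu N,\qquad
 W(\eta|\zeta)=\sum_{x\in\eta}\sum_{y\in\zeta}u(x-y).
\]
The grand canonical ensemble $P_{A,\theta}$ in a bounded set $A$ has the
Janossy densities $e^{-H_\theta}/\Xi_A(\theta)$. Adding $W(\cdot|\zeta)$
to the energy gives the ensemble $P^\zeta_{A,\theta}$ with boundary
condition $\zeta$ and partition function $\Xi^\zeta_A(\theta)$. A Gibbs
measure has these ensembles as its conditional distributions.

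We use the following results of Ruelle~\cite{Ru70}.
\begin{itemize}
\item[(i)] The potential is stable: $\sum_{\{x,y\}\subset\eta}u(x-y)\ge-BN$.
\item[(ii)] The distribution functions of all ensembles $P_{A,\theta}$
and of all tempered Gibbs measures satisfy $\rho^{(m)}\le\xi^m$. Here
$\xi$ depends only on $\mu$, $s$, $u_*$, and $u^*$.
\item[(iii)] Translation invariant tempered Gibbs measures exist.
\end{itemize}
Averaging a measure from (iii) over the orthogonal group changes neither
its density nor its radial distribution function. We therefore call a
tempered Gibbs measure a \emph{state} if it is invariant under all
Euclidean isometries. Its density is denoted by $\rho$, and its radial
distribution function $g$ is defined by
$\rho^{(2)}(x,0)=p(x)=\rho^2g(x)$. There may be many states for one
$\theta$.

Throughout, $\Lambda$ is a cube of side $L$. The letters $c$ and $C$
denote positive constants that may change from line to line. Except in
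Section~\ref{Sec:box} they do not depend on $\Lambda$.

\begin{lemma}
\label{Lem:void}
Let $P$ be a state or an ensemble $P_{\Lambda,\theta}$, and let $D>0$.
There are $K,c>0$, depending only on $\theta$ and $D$, such that
\[
 P\Bigl(\eta\cap A=\emptyset,\ \sum_{y\in\eta}\psi(\dist(y,A))\le K\Bigr)\ge c
\]
whenever $A$ is a union of two open sets of diameter at most $D$.
\end{lemma}

\begin{proof}
By (ii) the sum of $\psi(\dist(y,A))$ over $y\in\eta\setminus A$ has
bounded expectation. For large $K$ it is thus at most $K$ with probability
at least $1/2$. On this event the conditional partition function in $A$ is
at most $\exp(z|A|e^{B+K})$ by (i). Its reciprocal is the conditional
probability that $A$ is empty.
\end{proof}

In a state we have
$\rho^{(2)}(x,y)=z^2e^{-u(x-y)}\,\E\,e^{-W(\{x,y\}|\eta)}$. By (ii) the
expectation is at most $\exp(\xi\int(e^\phi-1))$, where
$\phi=\psi(\cdot-x)+\psi(\cdot-y)$. Lemma~\ref{Lem:void}, applied to the
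balls of radius $s$ around $x$ and $y$, bounds it from below. The same
argument gives $\rho>0$. Hence
\begin{equation}
\label{eq:cavity}
 c\,e^{-u}\le g\le C\,e^{-u}.
\end{equation}

Let $Q$ be a probability measure on the configurations in $\Lambda$. Its
\emph{data} are the mean density $\rho_Q=\E_QN/|\Lambda|$ and the average
$p_Q(r)$ of its pair distribution function over the pairs in $\Lambda^2$
at distance $r$. Put $\gamma_\Lambda(x)=|\Lambda\cap(\Lambda-x)|/|\Lambda|$.
For $\delta=(\lambda,v)$ with radial $v$ we then have
\begin{equation}
\label{eq:mean}
 \E_QH_\delta=|\Lambda|\Bigl(\frac12\int v\,p_Q\,\gamma_\Lambda\dd x-\lambda\rho_Q\Bigr).
\end{equation}
The restriction of a state to $\Lambda$ has the data $(\rho,p)$. The data
of $P_{\Lambda,\theta}$ are denoted by $(\rho_\theta,p_\theta)$. For
bounded $v$ the derivative of an expectation $\E_\theta G$ in the
direction $\delta$ is $-\Cov(G,H_\delta)$. In particular,
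\begin{equation}
\label{eq:cov}
 \Var H_\delta=|\Lambda|\Bigl(\lambda\,\partial_\delta\rho_\theta
 -\frac12\int v\,(\partial_\delta p_\theta)\,\gamma_\Lambda\dd x\Bigr).
\end{equation}

Finally, $S(Q|P)$ denotes relative entropy, and $\pi$ is the Poisson
process of intensity one in $\Lambda$.

\section{Independent noise in Gibbs measures}
\label{Sec:noise}
We begin with finitely many variables. Their interaction has to be
bounded, but it need not be small.

\begin{lemma}
\label{Lem:noise}
Let $(\Omega_i,\nu_i)$ be finitely many probability spaces. Let $q$ be the
probability measure whose density $f$ with respect to $\bigotimes\nu_i$
is proportional to $e^{-H}$, where
\[
 H(\omega)=\sum_ih_i(\omega_i)+\sum_{\{i,j\}}J_{ij}(\omega_i,\omega_j),
 \qquad \|h_i\|_\infty+\sum_{j\ne i}\|J_{ij}\|_\infty\le K .
\]
There are $\kappa\in(0,1)$, depending only on $K$, and a probability
measure $q_0$ such that $q$ can be sampled as follows. Draw $\omega$ from
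$q_0$, select each index $i$ independently with probability $\kappa$, and
replace the selected coordinates by independent samples from $\nu_i$.
\end{lemma}

\begin{proof}
Let $E_i$ denote integration over $\omega_i$. The replacement acts on
densities as the product of the commuting operators $1-\kappa+\kappa E_i$.
Their inverses are $(1-\kappa E_i)/(1-\kappa)$, and they preserve the
integral. So we only have to show that $\prod_i(1-\kappa E_i)f$ is
positive.

Fix $\omega$. If we replace $\omega_i$ by $\omega_i'$ for all $i$ in a set
$T$, then $H$ increases by
$\sum_{i\in T}D_i(\omega_i')+\sum_{\{i,j\}\subset T}\phi(\omega_i',\omega_j')$.
Here $|D_i|\le2K$, and
\[
 \phi(\omega_i',\omega_j')=J_{ij}(\omega_i',\omega_j')-J_{ij}(\omega_i',\omega_j)
 -J_{ij}(\omega_i,\omega_j')+J_{ij}(\omega_i,\omega_j)
\]
is bounded by $4\|J_{ij}\|_\infty$. Regard $\phi$ as a pair potential on
the disjoint union of the $\Omega_i$, with $\phi=+\infty$ for two points
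of the same $\Omega_i$. Let $m$ be the signed measure that equals
$-\kappa e^{-D_i}\nu_i$ on $\Omega_i$. Then
\begin{equation}
\label{eq:gas}
 \frac{\prod_i(1-\kappa E_i)f(\omega)}{f(\omega)}
 =\sum_{n\ge0}\frac1{n!}\int e^{-\sum_{k<l}\phi(x_k,x_l)}\dd m(x_1)\cdots\dd m(x_n).
\end{equation}
By \cite[Theorem~2.1]{PU09}, such a partition function is the exponential
of an absolutely convergent cluster series, provided that for some
$b\ge0$
\[
 \sum_{k<l\le n}\phi(x_k,x_l)\ge-bn\qquad\text{and}\qquad
 e^{1+2b}\sup_x\int|e^{-\phi(x,y)}-1|\dd|m|(y)\le1 .
\]
The first condition holds with $b=2K$. The second one holds as soon as
$\kappa e^{1+6K}(1+4Ke^{4K})\le1$. The cluster series is real, so
\eqref{eq:gas} is positive.
\end{proof}

To apply this to particles we divide $\Lambda$ into \emph{slots}
\[
 S_i=\Lambda\cap\bigl(x_0+11s\,i+[0,10s)^3\bigr),\qquad i\in\Z^3,
\]
and discard those of measure zero. Different slots are at least $s$ apart.
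If $x_0$ is uniformly distributed in $[0,11s)^3$, then a given point of
$\Lambda$ lies in a slot with probability $(10/11)^3>3/4$. Two given
points therefore both lie in slots with probability at least $1/2$. So for
every $\phi\ge0$ the average over $x_0$ satisfies
\begin{equation}
\label{eq:cover}
 \Bigl\langle\sum_{i,j}\int_{S_i}\int_{S_j}\phi(x-y)\dd x\dd y\Bigr\rangle
 \ge\frac{|\Lambda|}2\int\phi\,\gamma_\Lambda\dd x .
\end{equation}
Let $\nu_i$ be the probability measure on the configurations of at most
two points in $S_i$ whose Janossy densities are proportional to $1$, $1$,
and $e^{-u(x-y)}$. Its normalizing constant lies between $1$ and $C$.

\begin{proposition}
\label{Prop:noise}
Let $P$ be a state or the ensemble $P_{\Lambda,\theta}$. On an enlarged
probability space there are a $\sigma$-algebra $\HH$ and an
$\HH$-measurable random set $I$ of indices with the following properties.
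\begin{itemize}
\item[(a)] The configuration outside $\bigcup_{i\in I}S_i$ is
$\HH$-measurable.
\item[(b)] Given $\HH$, the configurations $\omega_i=\eta\cap S_i$,
$i\in I$, are independent with distributions $\nu_i$.
\item[(c)] For any two slots, equal or not, $P(i,j\in I)\ge c$. The
constant depends only on $\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
Call a slot \emph{crowded} if it contains more than two points. Let
$\zeta$ consist of the points outside all slots and the points in crowded
slots. Call $S_i$ \emph{active} if $\dist(\zeta,S_i)\ge s$ and
$\sum_{y\in\zeta}\psi(\dist(y,S_i))\le K$. An active slot is not crowded.
We take $K$ from Lemma~\ref{Lem:void}, applied to the open
$s$-neighborhood of $S_i\cup S_j$. Then any two slots are both active with
probability at least $c$.

Condition on the set of active slots and on the configuration outside of
them. This restricts the contents of the active slots only in that none of
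them is crowded. By the Gibbs property their joint distribution therefore
has the form required in Lemma~\ref{Lem:noise}, with
\[
 \|J_{ij}\|_\infty\le4\psi(\dist(S_i,S_j)),\qquad
 \|h_i\|_\infty\le2|\mu|+2K+4\sum_{j\ne i}\psi(\dist(S_i,S_j)).
\]
The last sum is bounded because $\psi$ is decreasing and integrable.

Apply the lemma and let $I$ be the set of selected slots. Let $\HH$ be
generated by the conditioning, the sample from $q_0$, and $I$. Then (a)
and (b) are clear, and (c) holds with the constant $\kappa^2c$.
\end{proof}

\section{Invertibility of the derivative}
\label{Sec:inverse}
The noise gives a lower bound for the variance of every pair statistic.

\begin{lemma}
\label{Lem:var}
Let $P$ be a state or the ensemble $P_{\Lambda,\theta}$. For every bounded
even function $v$ and every $\lambda\in\R$ there holds
\[
 \Var H_{(\lambda,v)}(\eta\cap\Lambda)\ge c\,|\Lambda|\int v^2e^{-u}\gamma_\Lambda\dd x,
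 \qquad \Var N(\eta\cap\Lambda)\ge c\,|\Lambda| ,
\]
where $c$ depends only on $\theta$.
\end{lemma}

\begin{proof}
The variance of $V=H_{(\lambda,v)}(\eta\cap\Lambda)$ is at least
$\E\Var(V|\HH)$. Given $\HH$, $V$ is a sum of functions of at most two of
the independent variables $\omega_i$. Its orthogonal (Hoeffding)
decomposition yields
\[
 \Var(V|\HH)=\sum_{i\in I}\|V_i\|^2_{L^2(\nu_i)}
 +\sum_{\{i,j\}\subset I}\|V_{ij}\|^2_{L^2(\nu_i\otimes\nu_j)} .
\]
Here $V_i$ differs from $\sum_{\{x,y\}\subset\omega_i}v(x-y)$ by a
constant and a sum over single points. Likewise, $V_{ij}$ differs from
$\sum_{x\in\omega_i}\sum_{y\in\omega_j}v(x-y)$ by a function of $\omega_i$
and a function of $\omega_j$. Second differences remove these terms:
\begin{align*}
 v(x-y)&=V_i(\{x,y\})-V_i(\{x\})-V_i(\{y\})+V_i(\emptyset),
 && x,y\in S_i,\\
 v(x-y)&=V_{ij}(\{x\},\{y\})-V_{ij}(\{x\},\emptyset)-V_{ij}(\emptyset,\{y\})
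 +V_{ij}(\emptyset,\emptyset), && x\in S_i,\ y\in S_j .
\end{align*}
Square these identities and integrate them against the bounded function
$e^{-u(x-y)}$. By the definition of $\nu_i$ this gives
\[
 \sum_{i,j\in I}\int_{S_i}\int_{S_j}(v^2e^{-u})(x-y)\dd x\dd y\le C\Var(V|\HH).
\]
The first claim follows from Proposition~\ref{Prop:noise}(c) and
\eqref{eq:cover}. The second one follows in the same way from
$\Var_{\nu_i}N\ge c|S_i|$.
\end{proof}

Since $\Var N>0$, every bounded radial $v$ determines a unique $\lambda$
for which $\delta=(\lambda,v)$ satisfies $\partial_\delta\rho_\theta=0$.
We put $J_\Lambda v=-\partial_\delta p_\theta$. Up to its sign this is the
derivative of the Henderson operator at fixed density.

\begin{theorem}
\label{Thm:inverse}
Let $u$ satisfy Assumption~\ref{Ass}, and let $\mu\in\R$ be arbitrary.
There is $c>0$ such that for every cube $\Lambda$ and every bounded radial
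$v$
\[
 \int v\,(J_\Lambda v)\,\gamma_\Lambda\dd x\ge c\int v^2e^{-u}\gamma_\Lambda\dd x,
\]
and hence
\[
 \|v\|_{L^2(e^{-u}\gamma_\Lambda)}\le c^{-1}\,\|J_\Lambda v\|_{L^2(e^{u}\gamma_\Lambda)} .
\]
\end{theorem}

\begin{proof}
The first inequality follows from \eqref{eq:cov} and Lemma~\ref{Lem:var}.
The Cauchy--Schwarz inequality then gives the second one.
\end{proof}

\section{The IMC iteration in a box}
\label{Sec:box}
In this section $\Lambda$ and a cutoff $0<R\le\diam\Lambda$ are fixed. The
choice $R=\diam\Lambda$ means that there is no cutoff. Constants may
depend on $\Lambda$, on $R$, and on the data.

Let $\rho>0$ and a positive function $g$ on $(0,R)$ be given, and put
$p=\rho^2g$. We call these data \emph{admissible} if the following two
conditions hold.
\begin{itemize}
\item[(a)] The potential of mean force $u_0=-\log g$, extended by zero,
satisfies Assumption~\ref{Ass}.
\item[(b)] There is a probability measure $Q$ on the configurations in
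$\Lambda$ with $\rho_Q=\rho$, with $p_Q=p$ on $(0,R)$, and with
$S(Q|\pi)<\infty$. Its Janossy densities satisfy $j_0\ge c$, $j_1\ge c$,
and $j_2(x,y)\ge c\,g(x-y)$ for $|x-y|<R$.
\end{itemize}
The measure $Q$ need not come from a pair potential.

The data of a state are admissible for all $\Lambda$ and $R$. Indeed, (a)
follows from \eqref{eq:cavity}. For (b) let $Q$ be the restriction of the
state to $\Lambda$. Its Janossy densities are bounded by $\xi^n$, so its
entropy is finite. They also satisfy
\[
 j_n(\omega)=\E\bigl[1_{\eta\cap\Lambda=\emptyset}\,e^{-H_\theta(\omega)-W(\omega|\eta)}\bigr]
 \ge c\,e^{-nK-H_\theta(\omega)}
\]
by Lemma~\ref{Lem:void} for the $s$-neighborhood of $\Lambda$.

Let $X=\R\times L^\infty(0,R)$ with the maximum norm. We identify
$(\mu,v)\in X$ with $\theta=(\mu,u_0+v)$, where the potential vanishes
beyond $R$. The equation to be solved is $F(\theta)=0$ for
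\[
 F:X\to X,\qquad F(\theta)=\bigl(\rho_\theta/\rho-1,\ p_\theta/p-1\bigr).
\]
The damped IMC iteration, in its grand canonical form, reads
\begin{equation}
\label{eq:IMC}
 \theta_{k+1}=\theta_k+t_k\delta_k,\qquad
 \delta_k=-F'(\theta_k)^{-1}F(\theta_k),\qquad k\ge0 .
\end{equation}
We take for $t_k$ the largest $t\in\{1,\frac12,\frac14,\dots\}$ with
\begin{equation}
\label{eq:rule}
 \|F(\theta_k+t\delta_k)-(1-t)F(\theta_k)\|\le\frac t{k+2}\,\|F(\theta_k)\| .
\end{equation}
Rules of this kind keep the iterates near the Newton path, cf.~\cite{De04}.
This one has no parameters.

\begin{lemma}
\label{Lem:F}
For admissible data $F$ is twice continuously differentiable, and
$F'(\theta)$ is an isomorphism of $X$ for every $\theta$. Both $F''$ and
$(F')^{-1}$ are bounded on bounded sets.
\end{lemma}

\begin{proof}
Subtracting a constant from $u_0$ on $(0,\diam\Lambda)$ leaves a potential
that satisfies Assumption~\ref{Ass} and is therefore stable. Hence
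\begin{equation}
\label{eq:super}
 H_\theta\ge N^2-CN\quad\text{in }\Lambda,
\end{equation}
where $C$ depends only on an upper bound for $\mu$ and a lower bound for
$v$. We have $p_\theta=g\,e^{-v}Y_\theta$, where $Y_\theta(r)$ is the
average over $|x-y|=r$ of
\begin{equation}
\label{eq:Y}
 \frac{e^{2\mu}}{\Xi_\Lambda(\theta)}\sum_{N\ge0}\frac1{N!}
 \int_{\Lambda^N}e^{-H_\theta(\eta)-W(\{x,y\}|\eta)}\dd\eta .
\end{equation}
From now on let $\theta$ vary in a bounded set. By \eqref{eq:super} and
$W\ge-CN$, the series for $\Xi_\Lambda$, $\rho_\theta$, and $Y_\theta$
converge uniformly with all their derivatives. This proves the smoothness
of $F$ and the bound for $F''$. It also shows that $c\le Y_\theta\le C$.

A derivative in the direction $\delta=(\lambda,w)$ inserts $O(N^2)$ terms
$\lambda$ or $w(x'-y')$ into the $N$th integral. In each of the latter at
least one of $x',y'$ is an integration variable. Thus
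\begin{equation}
\label{eq:split}
 F'(\theta)\delta=\bigl(\lambda,-w\,p_\theta/p\bigr)+K\delta,\qquad
 \|K\delta\|\le C\bigl(|\lambda|+\|w\|_{L^1(|x|<R)}\bigr),
\end{equation}
with $c\le p_\theta/p\le C$.

On configurations of zero, one, and two points $H_\delta$ takes the values
$0$, $-\lambda$, and $w(x-y)-2\lambda$. Therefore
$\Var H_\delta\ge c(\lambda^2+\int w^2g\gamma_\Lambda)$, and
\eqref{eq:cov} yields
\[
 |\lambda|+\|w\|_{L^2(g\gamma_\Lambda)}\le C\|F'(\theta)\delta\| .
\]
The spherical averages of $g\gamma_\Lambda$ are positive on $(0,R)$. So
for every $\epsilon>0$ we have
$\|w\|_{L^1}\le\epsilon\|w\|_\infty+C_\epsilon\|w\|_{L^2(g\gamma_\Lambda)}$.
Inserting both estimates into \eqref{eq:split} gives
$\|\delta\|\le C\|F'(\theta)\delta\|$.

Finally, $K$ maps $\R\times L^2(|x|<R)$ boundedly into $X$. It is
therefore a Hilbert--Schmidt operator on the former space. By
\eqref{eq:split}, square integrable solutions of $F'(\theta)\delta=e$ with
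$e\in X$ are bounded. Surjectivity now follows from the Fredholm
alternative.
\end{proof}

\begin{lemma}
\label{Lem:proper}
For admissible data there is $\epsilon_0>0$ such that for every
$\theta_*\in X$ the set
\[
 \bigl\{\theta\in X:\ F(\theta)=(1-t)F(\theta_*)+te\ \text{ for some }
 t\in[0,1],\ \|e\|\le\epsilon_0\bigr\}
\]
is bounded.
\end{lemma}

\begin{proof}
Let $e=(e_1,e_2)$. Add $(e_2p)(x-y)$ to the Janossy density $j_2$ of $Q$
for $|x-y|<R$. Add a constant to $j_1$ so that the mean density becomes
$(1+e_1)\rho$, and adjust $j_0$ to retain mass one. For small
$\epsilon_0\le1/2$ the resulting measure $Q_e$ satisfies
$Q/2\le Q_e\le2Q$.

If $\theta$ belongs to the set in question, then $P_{\Lambda,\theta}$ has
the same data on $(0,R)$ as
$\widetilde Q=(1-t)P_{\Lambda,\theta_*}+tQ_e$. By \eqref{eq:mean} both
measures give $H_\theta$ the same finite expectation, so that
\[
 S(\widetilde Q|P_{\Lambda,\theta})=S(\widetilde Q|\pi)-S(P_{\Lambda,\theta}|\pi)
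 \le S(\widetilde Q|\pi)\le C .
\]
Under $\widetilde Q$ each of the events $N=0$ and $N=1$ has probability at
least $c$. For every event $A$ we have
$S(\widetilde Q|P)\ge-\widetilde Q(A)\log P(A)-\log2$. Hence their
probabilities $1/\Xi_\Lambda$ and $e^\mu|\Lambda|/\Xi_\Lambda$ under
$P_{\Lambda,\theta}$ are bounded below as well. This means that
$\Xi_\Lambda\le C$ and $|\mu|\le C$.

The term $N=0$ of \eqref{eq:Y} now gives $Y_\theta\ge c$. The function
$e^{-v}Y_\theta=\rho^2p_\theta/p$ lies between two positive constants, so
$v\ge-C$. Then \eqref{eq:super} gives $Y_\theta\le C$, and this in turn
yields $v\le C$.
\end{proof}

\begin{theorem}
\label{Thm:box}
For admissible data the equation $F(\theta)=0$ has a unique solution
$\theta_\Lambda=(\mu_\Lambda,u_\Lambda)$ in $X$. For every $\theta_0\in X$
the iteration \eqref{eq:IMC}, \eqref{eq:rule} converges to it in $X$. For
all large $k$ there holds $t_k=1$ and
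$\|\theta_{k+1}-\theta_\Lambda\|\le C\|\theta_k-\theta_\Lambda\|^2$.
\end{theorem}

\begin{proof}
The iteration is well defined by Lemma~\ref{Lem:F}. Put
$a_k=\|F(\theta_k)\|$. The rule \eqref{eq:rule} says that
\[
 F(\theta_{k+1})=(1-t_k)F(\theta_k)+t_ke_k,\qquad \|e_k\|\le a_k/(k+2).
\]
In particular $a_{k+1}\le(1-t_k/2)a_k$, so $\|e_k\|\le\epsilon_0$ from
some index $k_0$ onwards. By Lemma~\ref{Lem:proper} with
$\theta_*=\theta_{k_0}$ the iterates are bounded.

By Lemma~\ref{Lem:F} we thus have $\|\delta_k\|\le Ca_k$, and the
left-hand side of \eqref{eq:rule} is at most $C_1t^2a_k^2$. Hence $t$ is
accepted whenever $C_1(k+2)\,t\,a_k\le1$. If $t_k<1$, then $2t_k$ has been
rejected, and therefore $a_{k+1}\le a_k-1/(4C_1(k+2))$. Since the harmonic
series diverges, there are infinitely many full steps. Each of them
satisfies $a_{k+1}\le a_k/(k+2)$, so $a_k\to0$.

After a full step with $2C_1a_k\le1$ we have $C_1(k+3)a_{k+1}\le1$. So the
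next step is full too, and by induction so are all later ones. From then
on $a_{k+1}\le C_1a_k^2$. The iterates converge to a zero $\theta_\Lambda$
of $F$, and $\|\theta_k-\theta_\Lambda\|$ is comparable to $a_k$.

The zeros of $F$ are the critical points of the strictly convex function
$\log\Xi_\Lambda(\theta)+\E_QH_\theta$. Hence there is only one.
\end{proof}

In continuous time \eqref{eq:IMC} becomes the \emph{IMC flow}
\begin{equation}
\label{eq:flow}
 \dot\theta=-F'(\theta)^{-1}F(\theta),\qquad\theta(0)=\theta_0 .
\end{equation}
Its solution satisfies $F(\theta(t))=e^{-t}F(\theta_0)$. By
Lemmas~\ref{Lem:F} and \ref{Lem:proper} it exists for all $t\ge0$.

\section{The thermodynamic limit of the iteration}
\label{Sec:limit}
Now let $P^\dagger$ be any state for $\theta^\dagger=(\mu^\dagger,u^\dagger)$,
with data $\rho$ and $p=\rho^2g$. The quantities $s$, $\psi$, and $W$
refer to $u^\dagger$. Constants depend on $P^\dagger$, but not on $L\ge4s$
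or on $R\in[s,\diam\Lambda]$.

We measure errors in the potential and in the data by
\[
 \|w\|_\Lambda=\sup_{a\in\R^3}\int_{|x-a|\le1}|w|\,g\,\gamma_\Lambda\dd x,\qquad
 [e]=\int_{\R^3}\operatorname*{ess\,sup}_{|y-x|\le1}|e(y)|\dd x .
\]
The first norm with $\gamma_\Lambda$ replaced by one is denoted by
$\|w\|_*$. Note that $\gamma_\Lambda\ge1/8$ for $|x|\le L/2$, and that
\begin{equation}
\label{eq:dual}
 \int|w\,e|\,g\,\gamma_\Lambda\dd x\le C\,\|w\|_\Lambda\,[e].
\end{equation}

Let $\theta=(\mu,u)$ be such that $u-u^\dagger$ is bounded. With
$\zeta=\eta\setminus\Lambda$ distributed according to $P^\dagger$ we
define
\[
 \Psi(\theta)=\E^\dagger\,S\bigl(P^\zeta_{\Lambda,\theta^\dagger}\,\big|\,P_{\Lambda,\theta}\bigr)\ge0 .
\]
Then
\begin{equation}
\label{eq:Psi}
 \Psi(\theta)=\log\Xi_\Lambda(\theta)+\E^\dagger H_\theta(\eta\cap\Lambda)+\text{const}.
\end{equation}
So $\Psi$ is the convex functional that the IMC iteration minimizes. The
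next lemma is the nonlinear counterpart of Lemma~\ref{Lem:var}. It is
essential that its constant does not depend on $\theta$.

\begin{lemma}
\label{Lem:lower}
For every such $\theta$ there holds
\[
 \Psi(\theta)\ge c\,|\Lambda|\min\bigl\{\|u-u^\dagger\|_\Lambda,\ \|u-u^\dagger\|_\Lambda^2\bigr\}.
\]
\end{lemma}

\begin{proof}
Put $w=u-u^\dagger$ and $V=H_\theta-H_{\theta^\dagger}-W(\cdot|\zeta)$,
evaluated at $\eta\cap\Lambda$. Given $\zeta$, this is the pair statistic
of $w$ plus a sum over single points. The measure $P_{\Lambda,\theta}$ is
proportional to $e^{-V}P^\zeta_{\Lambda,\theta^\dagger}$. Apply
Proposition~\ref{Prop:noise} to $P^\dagger$. Since $\zeta$ is
$\HH$-measurable, Jensen's inequality gives
\[
 \Psi(\theta)=\E\bigl[\log\E(e^{-V}|\zeta)+V\bigr]\ge\E\,\Phi,\qquad
 \Phi=\log\E_\nu e^{-V}+\E_\nu V,
\]
where $\nu=\bigotimes_{i\in I}\nu_i$. For every probability measure $\nu'$
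with bounded density with respect to $\nu$ we have
\begin{equation}
\label{eq:trial}
 \Phi\ge\E_\nu V-\E_{\nu'}V-S(\nu'|\nu).
\end{equation}

Fix $n\in\Z^3$. The sets $\{i,i+n\}$ can be divided into two families,
each consisting of mutually disjoint sets. Take one of these families. For
each of its members that is contained in $I$, add to
$\nu_i\otimes\nu_{i+n}$, or to $\nu_i$ if $n=0$, the signed measure
\[
 m_i=-\epsilon\int_{S_i}\int_{S_{i+n}}(\bar w\,e^{-u^\dagger})(x-y)\,
 \bigl(\delta_{\{x,y\}}-\delta_{\{x\}}-\delta_{\{y\}}+\delta_\emptyset\bigr)\dd y\dd x .
\]
Here $\bar w=\max\{-1,\min\{w,1\}\}$. The density of $m_i$ with respect to
the measure it is added to is bounded by $C\epsilon$. By the
Cauchy--Schwarz inequality the squared $L^2$ norm of this density is at
most $C\epsilon^2M_i$, where
\[
 M_i=\int_{S_i}\int_{S_{i+n}}\bigl(\min\{|w|,w^2\}\,e^{-u^\dagger}\bigr)(x-y)\dd y\dd x .
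\]
For small $\epsilon$ we thus obtain a product probability measure $\nu'$
with $S(\nu'|\nu)\le C\epsilon^2\sum M_i$.

Each $m_i$ has mass zero and intensity zero. Therefore the sums over
single points keep their expectations. By independence, so do all pair
terms that are not internal to one member of the family. The internal
terms give $\E_\nu V-\E_{\nu'}V=\epsilon\sum M_i$. For a fixed small
$\epsilon$, \eqref{eq:trial} yields $\Phi\ge c\sum M_i$. Take
expectations, use Proposition~\ref{Prop:noise}(c), and add the results for
the two families. This gives $\Psi(\theta)\ge c\sum_iM_i$, where the sum
now runs over all pairs of slots $S_i,S_{i+n}$.

Given $a\in\R^3$, only boundedly many $n$ admit points $x\in S_i$ and
$y\in S_{i+n}$ with $|x-y-a|\le1$. Summing over these $n$ and using
\eqref{eq:cover} and \eqref{eq:cavity} we find
\[
 \Psi(\theta)\ge c\,|\Lambda|\int_{|x-a|\le1}\min\{|w|,w^2\}\,g\,\gamma_\Lambda\dd x .
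\]
The function $\min\{|w|,w^2\}$ is comparable to the convex function
$\sqrt{1+w^2}-1$, and $g$ is bounded. So Jensen's inequality completes the
proof.
\end{proof}

Let $\theta^\dagger_R=(\mu^\dagger,u^\dagger1_{(0,R)})$, which belongs to
$X$ by \eqref{eq:cavity}. Put
\[
 \eps_L=\int\min\{1,|x|/L\}\,\psi\dd x,\qquad
 \eps=\eps_L+\int_{|x|>R}\psi\dd x .
\]
Both numbers tend to zero as $L,R\to\infty$.

\begin{lemma}
\label{Lem:upper}
There holds $\Psi(\theta^\dagger)\le C|\Lambda|\eps_L$ and
$\Psi(\theta^\dagger_R)\le C|\Lambda|\eps$.
\end{lemma}

\begin{proof}
With all partition functions taken at $\theta^\dagger$ we have
\[
 \Psi(\theta^\dagger)=\log\Xi_\Lambda-\E^\dagger\log\Xi_\Lambda^\zeta
 -\E^\dagger W(\eta\cap\Lambda|\zeta).
\]
Since $u^\dagger\ge-\psi$, the last term contributes at most
$\xi^2\int_\Lambda\int_{\Lambda^c}\psi(x-y)\le C|\Lambda|\eps_L$.

Let $\Lambda'$ be the set of points at distance at least $s$ from
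$\Lambda^c$. Then $\Xi^\zeta_\Lambda\ge\Xi^\zeta_{\Lambda'}$, and Jensen's
inequality gives
\[
 \E^\dagger\log\Xi^\zeta_{\Lambda'}\ge\log\Xi_{\Lambda'}
 -\xi^2\int_{\Lambda'}\int_{\Lambda^c}\psi(x-y)\dd y\dd x .
\]
For $A\subset A'$ the number $1-\Xi_A/\Xi_{A'}$ is the probability under
$P_{A',\theta^\dagger}$ that $A'\setminus A$ is occupied. It is thus at
most $\xi|A'\setminus A|$. Adding $\Lambda\setminus\Lambda'$ in small
pieces we obtain
$\log(\Xi_\Lambda/\Xi_{\Lambda'})\le CL^2\le C|\Lambda|\eps_L$. This
proves the first claim.

By \eqref{eq:Psi} and convexity,
$\Psi(\theta^\dagger_R)-\Psi(\theta^\dagger)$ is at most the difference of
the expectations of $H_{\theta^\dagger}-H_{\theta^\dagger_R}$ under
$P_{\Lambda,\theta^\dagger_R}$ and under $P^\dagger$. By (ii) each of them
is bounded in modulus by $C|\Lambda|\int_{|x|>R}\psi$.
\end{proof}

We can now state the central result. It covers liquids, crystals, and
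coexisting phases alike.

\begin{theorem}
\label{Thm:limit}
Let $u^\dagger$ satisfy Assumption~\ref{Ass}, let $\mu^\dagger\in\R$ be
arbitrary, and let $(\rho,g)$ be the data of any state for
$(\mu^\dagger,u^\dagger)$. There are $c_0,C>0$, independent of $\Lambda$
and $R$, such that the following holds.
\begin{itemize}
\item[(a)] For every initial guess in $X$ the damped IMC iteration
converges, and its limit satisfies
\[
 \|u_\Lambda-u^\dagger\|_\Lambda\le C\sqrt\eps .
\]
In particular, $u_\Lambda\to u^\dagger$ in $L^1_{\rm loc}(0,\infty)$ as
$L,R\to\infty$.
\item[(b)] Let $\theta=(\mu,u)\in X$ satisfy $\rho_\theta=\rho$, and let
$e=(p_\theta/p-1)1_{(0,R)}$ be its residual. If $[e]\le c_0$, then
\[
 \|u-u^\dagger\|_\Lambda\le C\bigl([e]+\sqrt\eps\,\bigr).
\]
\item[(c)] Fix $\hat\mu\in\R$ and a potential $\hat u$ that satisfies
Assumption~\ref{Ass}, with $\hat u-u^\dagger$ bounded. There is $\hat C$,
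independent of $\Lambda$ and $R$, such that the flow \eqref{eq:flow}
starting from $\theta_0=(\hat\mu,\hat u1_{(0,R)})$ satisfies
\[
 \|u(t)-u^\dagger\|_\Lambda\le\hat C\bigl(e^{-t/2}+\sqrt\eps\,\bigr),\qquad t\ge1 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
For (b) we use the convexity of $\Psi$ together with \eqref{eq:Psi} and
\eqref{eq:mean}. Since the densities agree,
\[
 \Psi(\theta)\le\Psi(\theta^\dagger_R)
 +\frac{|\Lambda|}2\int_{|x|<R}(u-u^\dagger)(p-p_\theta)\gamma_\Lambda\dd x .
\]
Let $E=\|u-u^\dagger\|_\Lambda$. Lemmas~\ref{Lem:lower} and
\ref{Lem:upper} and inequality \eqref{eq:dual} give
\[
 \min\{E,E^2\}\le C_2\bigl(\eps+E\,[e]\bigr).
\]
As $\eps$ is bounded, (b) follows with $c_0=1/(2C_2)$. Part (a) follows
from Theorem~\ref{Thm:box} and from (b) with $e=0$.

For (c) let $\tau=e^{-t}$ and
$\Psi_0(\theta)=S(P_{\Lambda,\theta_0}|P_{\Lambda,\theta})\ge0$. The data
of $\theta(t)$ are the convex combination of the target data and the data
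of $\theta_0$, with weights $1-\tau$ and $\tau$. Thus $\theta(t)$ is a
critical point of the convex function $(1-\tau)\Psi+\tau\Psi_0$ on $X$,
and hence its minimizer. Comparing with $\theta^\dagger_R$ we obtain
\[
 \Psi(\theta(t))\le\Psi(\theta^\dagger_R)+\frac\tau{1-\tau}\,\Psi_0(\theta^\dagger_R).
\]
The function $\hat u-u^\dagger$ is integrable. By (i) and (ii),
\[
 \Psi_0(\theta^\dagger_R)\le\log\Xi_\Lambda(\theta^\dagger_R)
 +\E_{\theta_0}\bigl(H_{\theta^\dagger_R}-H_{\theta_0}\bigr)\le\hat C|\Lambda| .
\]
The assertion now follows from Lemmas~\ref{Lem:lower} and \ref{Lem:upper}.
\end{proof}

For the Lennard-Jones potential $\eps=O(L^{-1}+R^{-3})$. Part (b) is an a
posteriori estimate. It applies to any potential, however it was computed,
and in particular to one that was fitted to noisy data. In (c) one may
start from the truncated potential of mean force.

\begin{corollary}
\label{Cor:Lip}
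Let $\widetilde g$ be the radial distribution function of a state with the
same density as $P^\dagger$, for any potential $\widetilde u$ that
satisfies Assumption~\ref{Ass}. There are $c_0,C>0$, depending only on
$P^\dagger$, such that
\[
 \|\widetilde u-u^\dagger\|_*\le C\,[\,\widetilde g/g-1\,]
 \qquad\text{whenever}\quad[\,\widetilde g/g-1\,]\le c_0 .
\]
\end{corollary}

\begin{proof}
For small $c_0$ the quotient $\widetilde g/g$ lies between $1/2$ and $2$.
So $\widetilde u-u^\dagger$ is bounded by \eqref{eq:cavity}. Let
$\widetilde\theta$ and $\widetilde\Psi$ belong to the second state. By
\eqref{eq:Psi} and \eqref{eq:mean},
\[
 \Psi(\widetilde\theta)+\widetilde\Psi(\theta^\dagger)
 =\Psi(\theta^\dagger)+\widetilde\Psi(\widetilde\theta)
 +\frac{\rho^2|\Lambda|}2\int(\widetilde u-u^\dagger)(g-\widetilde g)\gamma_\Lambda\dd x .
\]
Drop $\widetilde\Psi(\theta^\dagger)\ge0$, divide by $|\Lambda|$, and let
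$L\to\infty$. For $E=\|\widetilde u-u^\dagger\|_*$,
Lemmas~\ref{Lem:lower} and \ref{Lem:upper} and inequality \eqref{eq:dual}
yield $\min\{E,E^2\}\le CE\,[\,\widetilde g/g-1\,]$. This implies the
claim.
\end{proof}

\section{The IMC iteration in the full space}
\label{Sec:full}
Fix $\alpha>3$ and let $\sigma(x)=(1+|x|)^{-\alpha}$. We now assume that
$u$ satisfies Assumption~\ref{Ass} with $u^*$ a multiple of $\sigma$. Let
$\V$ be the Banach space of radial functions with finite norm
$\|v/\sigma\|_\infty$. We will use that $\sigma*\sigma\le C\sigma$ and
$\sigma(x)\sigma(w)\le\sigma(x\pm w)$.

For a state with Ursell functions $\omega^{(m)}$ write
$\omega(x)=\omega^{(2)}(x,0)$, and define
\begin{align*}
 a_0&=\rho+\int\omega\dd x,\qquad
 a(x)=2p(x)+\int\bigl(\rho^{(3)}(y,x,0)-\rho\,p(x)\bigr)\dd y,\\
 T(x,w)&=2\rho^{(3)}(x,0,w)+\frac12\int\bigl(\rho^{(4)}(x,0,y,y+w)-p(x)p(w)\bigr)\dd y .
\end{align*}
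The thermodynamic limit of the covariance formula for the derivative in
the direction $(\lambda,v)$ reads, cf.~\cite[Section~6]{Ha18b},
\begin{equation}
\label{eq:deriv}
 \partial\rho=a_0\lambda-\frac12\int a\,v\dd x,\qquad
 \partial p=a\lambda-p\,v-\int T(\cdot,w)v(w)\dd w .
\end{equation}
We call the state \emph{regular} if it has the following three properties.
\begin{itemize}
\item[(R1)] It belongs to a family of states for $(\mu+\lambda,u+v)$, with
$(\lambda,v)$ near zero in $\R\times\V$, such that
$(\rho_{\lambda,v},\,g_{\lambda,v}/g-1)\in\R\times\V$ is a $C^2$ function
of $(\lambda,v)$. At the origin the derivative is given by
\eqref{eq:deriv}.
\item[(R2)] For $m=2,3,4$ there holds
$|\omega^{(m)}(x_1,\dots,x_m)|\le C\sum_{\mathcal T}\prod_{(i,j)\in\mathcal T}\sigma(x_i-x_j)$,
where $\mathcal T$ runs over the trees on $\{1,\dots,m\}$.
\item[(R3)] For $|x|\le s$ and all $w$ there holds
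$|a(x)|+|T(x,w)|\le Cp(x)$.
\end{itemize}
These properties concern the forward problem only, and none of the
constants has to be small. The bound (R2) is the classical strong cluster
property \cite{DIS73}.

\begin{proposition}
\label{Prop:gas}
Let $z<1/(c_\beta e^{2B+1})$, where $c_\beta$ and $B$ are the regularity
and stability constants of {\rm\cite[Section~2]{Ha18b}}. Then the
thermodynamic limit of the grand canonical ensembles is a regular state.
\end{proposition}

\begin{proof}
Let $\lambda$ and $v\in\V$ be complex with norms at most $\epsilon$. For
small $\epsilon$ the real part of $u+v$ is an admissible perturbation in
the sense of \cite{Ha18b}. The Mayer function of $u+v$ is dominated by
$f=|e^{-u}-1|+C\epsilon\sigma$, and we can arrange that
$ze^\epsilon\|f\|_1e^{2B+1}<1$. The tree-graph inequality
(\cite{PU09}, \cite[Section~3]{Ha18b}) uses only the real part of the
potential and the modulus of the Mayer function. It gives
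\[
 |\omega^{(m)}|\le C\sum_{N\ge m}\frac{(ze^{\epsilon+2B})^N}{(N-m)!}
 \sum_{\mathcal T}\int\prod_{(i,j)\in\mathcal T}f(x_i-x_j)\dd x_{m+1}\cdots\dd x_N ,
\]
where $\mathcal T$ runs over the $N^{N-2}$ trees on $N$ vertices.

Let $m\le4$. After successively integrating out all leaves other than
$x_1,\dots,x_m$, at most five paths and two branch points remain. A path
of $n$ bonds contributes $f^{*n}\le Cn^{\alpha+1}\|f\|_1^n\sigma$, because
one of its steps covers at least the fraction $1/n$ of the total distance.
A branch point is removed with the inequality
\[
 \int\prod_i\sigma(x-y_i)\dd x\le C\sum_j\prod_{i\ne j}\sigma(y_i-y_j),
\]
which follows by distinguishing which $y_j$ is nearest to $x$. So each
tree contributes at most $CN^C\|f\|_1^N$ times the sum in (R2). Since
$N^{N-2}/(N-m)!\le N^Ce^N$, the series converges. This proves (R2),
uniformly in $(\lambda,v)$.

The function $\rho^{(2)}e^{u+v}$ is uniformly bounded as well, by the
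proof of \cite[Proposition~6.2]{Ha18b}. All these functions are pointwise
holomorphic in $(\lambda,v)$. In view of \eqref{eq:cavity}, the map in
(R1) is bounded near the origin, and hence holomorphic.

The derivatives with respect to $v$ are computed in
\cite[Section~6]{Ha18b}. Those with respect to $\lambda$ follow from
$z\partial_z\omega^{(m)}=m\omega^{(m)}+\int\omega^{(m+1)}\dd x_{m+1}$,
which can be read off from the cluster series. Finally, (R3) is contained
in \cite[Propositions~4.2, 4.3, and 6.2]{Ha18b}.
\end{proof}

Consider any regular state. By (R2), $a_0$ is the limit of
$\Var N/|\Lambda|$, so $a_0>0$ by Lemma~\ref{Lem:var}. We can thus keep
the density fixed by choosing $\lambda=\int av/(2a_0)$ in
\eqref{eq:deriv}. Then $\partial p=-Jv$ with
\[
 Jv=p\,v+\int T_0(\cdot,w)v(w)\dd w,\qquad T_0(x,w)=T(x,w)-\frac{a(x)a(w)}{2a_0}.
\]

\begin{lemma}
\label{Lem:kernel}
In a regular state $|T_0(x,w)|\le C(\sigma(x-w)+\sigma(x+w))$. Moreover,
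$\int v\,Jv\ge c\int v^2p$ for all even $v\in L^2(\R^3)$.
\end{lemma}

\begin{proof}
Expressing the distribution functions by Ursell functions we find
$a=2\rho a_0+a_1$, where
$a_1(x)=2\omega(x)+\int\omega^{(3)}(y,x,0)\dd y$. The same substitution in
$T$ produces the terms $2\rho^2a_0+\rho a_1(x)+\rho a_1(w)$, which cancel
in $T_0$. What remains is
\begin{align*}
 T_0(x,w)={}&2\rho\,\omega(x-w)+\tfrac12(\omega*\omega)(x-w)+\tfrac12(\omega*\omega)(x+w)
 +2\omega^{(3)}(x,0,w)\\
 &+\frac12\int\omega^{(4)}(x,0,y,y+w)\dd y-\frac{a_1(x)a_1(w)}{2a_0}.
\end{align*}
By (R2) we have $|a_1|\le C\sigma$, and all terms but the integral obey
the asserted bound. In the integral, a tree with two disjoint bonds
between $\{x,0\}$ and $\{y,y+w\}$ contributes at most $C\sigma(x\pm w)$.
Every other tree contributes at most $C\sigma(x)\sigma(w)$. This proves
the kernel estimate, and it shows that $J$ is bounded on $L^2(\R^3)$.

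Let $v$ be even and bounded with compact support. Expanding the variance
in distribution functions, with (R2) for dominated convergence, gives
\[
 \lim_{L\to\infty}\frac{\Var H_{(\lambda,v)}(\eta\cap\Lambda)}{|\Lambda|}
 =\frac12\int v^2p+\frac12\iint v(x)T(x,w)v(w)-\lambda\int av+\lambda^2a_0 .
\]
For $\lambda=\int av/(2a_0)$ the right-hand side equals
$\frac12\int v\,Jv$. The second claim now follows from
Lemma~\ref{Lem:var} and a density argument.
\end{proof}

The passage from $L^2$ to $\V$ is a Wiener type lemma. The argument
follows Jaffard~\cite{Ja90} and Sj\"ostrand~\cite{Sj95}.

\begin{lemma}
\label{Lem:Wiener}
In a regular state the operator $v\mapsto Jv/p$ is an isomorphism of $\V$.
\end{lemma}

\begin{proof}
The operator is bounded by (R1), and it is injective by
Lemma~\ref{Lem:kernel}. It remains to prove that it is onto.

Let $D=\{|x|>s\}$. On this set $p$ lies between two positive constants. By
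Lemma~\ref{Lem:kernel} the compression $J_D$ of $J$ to the even functions
in $L^2(D)$ has a bounded inverse. We claim that $|f|\le\sigma$ implies
$|v|\le C\sigma$ for $v=J_D^{-1}f$.

Let $M_k$ be the $L^2$ norm of $v$ on the cube of side $\ell$ centered at
$\ell k$, $k\in\Z^3$. Choose an even cutoff function $0\le\chi\le1$ with
Lipschitz constant $C/\ell$. Let it equal one on the cubes $\pm k$ and
vanish outside of them and their neighbors. The commutator $[J_D,\chi]$
has the kernel $T_0(x,w)(\chi(w)-\chi(x))$. Its norm is at most
$C\int\sigma(y)\min\{1,|y|/\ell\}\dd y$. On functions supported in a cube
$l$ with $|l\pm k|_\infty\ge3$ its norm is at most
$C\ell^{3-\alpha}(\sigma(l-k)+\sigma(l+k))$. Since
$J_D(\chi v)=\chi f+[J_D,\chi]v$ and $M_{-l}=M_l$, we obtain
\[
 M_k\le C_\ell\,\sigma(k)+\epsilon_\ell\sum_l\sigma(k-l)M_l,
 \qquad\text{where }\epsilon_\ell\to0\text{ as }\ell\to\infty .
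\]
The sequence $(M_k)$ is bounded, and $\sigma*\sigma\le C\sigma$ holds on
$\Z^3$ too. For a fixed large $\ell$ we can therefore iterate this
inequality to get $M_k\le C\sigma(k)$. The equation $pv=f-\int T_0v$ then
gives $|v|\le C\sigma$, as claimed.

Now let $e\in\V$. We look for a solution $v=v_1+v_2$ of $Jv=pe$, with
$v_1$ supported in the ball $\{|x|\le s\}$ and $v_2$ supported in $D$. On
$D$ the equation means that $v_2=J_D^{-1}(pe-Jv_1)$. As $J$ commutes with
rotations, $v_2$ is radial if $v_1$ is. By the claim and
Lemma~\ref{Lem:kernel},
\[
 \|v_2\|_\V\le C\bigl(\|e\|_\V+\|v_1\|_{L^1}\bigr).
\]
Insert $v_2$ into the equation on the ball and divide by $p$. By (R3) the
result has the form $v_1+Kv_1=\widetilde e$, where $\widetilde e$ is
bounded and $K$ maps $L^1$ boundedly into $L^\infty$. As in the proof of
Lemma~\ref{Lem:F}, the Fredholm alternative applies, and all square
integrable solutions are bounded. The homogeneous equation has only the
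trivial solution because $J$ is injective on $\V$. Hence the equation is
solvable.
\end{proof}

Since $a_0>0$, the implicit function theorem provides a $C^2$ function
$\lambda(v)$ with $\rho_{\lambda(v),v}=\rho$ for small $v\in\V$. The
Henderson operator at fixed density is $\mathcal F(v)=g_{\lambda(v),v}/g-1$.
Newton's method for $\mathcal F$ is the IMC iteration in the thermodynamic
limit, as formulated in \cite{FH22}.

\begin{theorem}
\label{Thm:full}
At every regular state, and in particular on the whole activity range of
Proposition~\ref{Prop:gas}, $\mathcal F$ is a $C^2$ diffeomorphism between
two neighborhoods of zero in $\V$. There is $\epsilon>0$ such that the
following holds for every $\widetilde g=g(1+e)$ with
$\|e\|_\V\le\epsilon$.
\begin{itemize}
\item[(a)] The function $\widetilde g$ is the radial distribution function
of a state of density $\rho$ for a potential $u+v$ with
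$\|v\|_\V\le C\|e\|_\V$.
\item[(b)] For $\|v_0\|_\V\le\epsilon$ the undamped IMC iteration
\[
 v_{k+1}=v_k+\mathcal F'(v_k)^{-1}\bigl(e-\mathcal F(v_k)\bigr)
\]
is well defined and converges to $v$, with
$\|v_{k+1}-v\|_\V\le C\|v_k-v\|_\V^2$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\mathcal F'(0)v=-Jv/p$, and this is an isomorphism of $\V$ by
Lemma~\ref{Lem:Wiener}. The inverse function theorem gives the first
assertion and (a). On a small ball $\mathcal F''$ and $(\mathcal F')^{-1}$
are bounded, so (b) follows from Taylor's formula.
\end{proof}

\end{document}
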